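\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\setenumerate{label=\alph*)}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ba}{\mathbf a}\newcommand{\bd}{\mathbf d}\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bA}{\mathbf A}\newcommand{\bF}{\mathbf F}\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}
\newcommand{\bsig}{\boldsymbol\sigma}\newcommand{\bpi}{\boldsymbol\pi}
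\newcommand{\bom}{\boldsymbol\omega}
\newcommand{\one}{\mathbf 1}\newcommand{\zero}{\mathbf 0}
\newcommand{\dt}{\Delta t}\newcommand{\ii}{\mathrm i}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\abs}[1]{\lvert #1\rvert}\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On the Global Stability and Stiff Convergence of Modified Patankar--Runge--Kutta Schemes of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modified Patankar--Runge--Kutta (MPRK) schemes are positive and conservative for every step size, at the price of being nonlinear even on linear problems. The stability theory based on their linearization describes only a neighborhood of a steady state, and their classical error estimates deteriorate for stiff problems and for small solution components.

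For every $p$ we construct an MPRK scheme of order $p$, with a nonnegative Butcher tableau, that is globally stable. On every positive and conservative linear system, for every step size and every positive initial value, its iterates converge to the correct steady state, and their $\chi^2$-distance to any positive steady state never increases. The scheme is $L$-stable and conserves all linear invariants of such systems. On nonlinear systems with smooth rates it has order $p$ uniformly up to the boundary of the positive orthant. For linear systems we also prove error bounds of order $p$ that are independent of stiffness and dimension. They hold for parabolic problems with arbitrarily small components, and for all problems whose solution has bounded relative rates of change.
\end{abstract}

\section{Introduction}
Many models in chemistry, biology and transport theory are conservative production-destruction systems (PDS)
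\begin{equation}\label{eq:pds}
y_i'=\sum_{j\ne i}\bigl(p_{ij}(\by)-p_{ji}(\by)\bigr),\quad i=1,\dots,N,\qquad p_{ij}\ge0,\qquad \by(0)=\by^0>\zero .
\end{equation}
A real matrix with nonnegative off-diagonal entries is a Metzler matrix, and we call it a \emph{generator} if in addition its columns sum to zero. Let $\bP(\by)$ be the generator with off-diagonal entries $p_{ij}(\by)$, let $\bA(\by)=\bP(\by)\diag(\by)^{-1}$ and $\one=(1,\dots,1)^T$. Then \eqref{eq:pds} reads $\by'=\bP(\by)\one=\bA(\by)\by$. The test class for stability consists of the linear systems
\begin{equation}\label{eq:lin}
\by'=\bA\by,\qquad \by(0)=\by^0>\zero,
\end{equation}
with an arbitrary generator $\bA$. Their solutions stay positive, conserve the linear invariants $\bn^T\by$ with $\bn\in\ker(\bA^T)$, and tend to a steady state.

A general linear method that is positive for all step sizes has order at most one \cite{BC}. MPRK schemes \cite{BDM,KM} escape this barrier. Starting from an explicit Butcher tableau with $a_{k\nu},b_\nu\ge0$, they take the form
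\begin{equation}\label{eq:mprk}
\by^{(k)}=\by^n+\dt\sum_{\nu<k}a_{k\nu}\bP(\by^{(\nu)})\frac{\by^{(k)}}{\bpi^{(k)}},\qquad
\by^{n+1}=\by^n+\dt\sum_{\nu}b_\nu\bP(\by^{(\nu)})\frac{\by^{n+1}}{\bsig},
\end{equation}
with componentwise quotients. The Patankar-weight denominators $\bpi^{(k)}$ and $\bsig$ are positive and independent of the unknown in the same equation, see \cite[Definition 2.1]{KM}. They may be computed from auxiliary linear systems, as in the third order schemes of \cite{KM3}. Order conditions and a fourth order scheme are given in \cite{IKeM}. The deferred correction schemes MPDeC \cite{OT} reach arbitrary order with coefficients of both signs.

Izgin, Kopecz and Meister \cite{IKM} used center manifold theory to show that the second order MPRK22($\alpha$) schemes are stable and locally convergent at positive steady states of \eqref{eq:lin}. They named a global analysis as a topic for future research. Their local theory was applied to third order schemes in \cite{HIKMS,IO}, and the stability functions of MPDeC up to order $14$ were examined numerically in \cite{IO}. Local stability does not imply global stability: for MPDeC(8), and for second order schemes with negative parameters, stability has been observed to be only local \cite{IKMS}. Accuracy raises two further difficulties. Many Patankar-type schemes lose order when initial components are close to zero \cite{TOR}. Moreover, classical error constants grow with $\norm\bA$ and so give no information on semidiscretized partial differential equations; see \cite{OH} for the consistency of first and second order schemes in that setting.

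This leaves the question whether an MPRK scheme of high order can offer the guarantees known for implicit Runge--Kutta methods, namely stability for all data and step sizes, and error bounds that do not depend on the stiffness. Theorem~\ref{thm:main} provides such schemes for every order. A step consists of a fixed number of sparse M-matrix solves of size $N$ and of componentwise operations. It needs no knowledge of the steady states, the invariants or a Lyapunov function. We are not aware of an earlier global stability theorem, or stiffness-independent error bound of full order, for a modified Patankar scheme of order greater than two.

The closest constructions are the Patankar corrections of diagonally implicit methods by Meister and Ortleb \cite{MO} and by Nurkhametova, Gomillion, Subrahmanya and Sandu \cite{NGSS}. The idea of taking Patankar weights from a clipped implicit prediction is found there, with an analysis directed at positivity, conservation and classical order. Among other approaches, relaxation \cite{IRS} controls a functional that has to be prescribed, projection \cite{Sa} solves an optimization problem in each step, and the methods of \cite{BIM} are built on matrix exponentials.

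Our proof has two main ingredients. The first is a comparison principle: if the denominator dominates the unweighted update, then it also dominates the result of the Patankar step. It therefore suffices to bound the denominator. The second ingredient supplies nonnegative fluxes. A linear $L$-stable formula of order three or more cannot do this (Remark~\ref{rem:barrier}). We limit the flux \emph{before} a final implicit Euler step and prove that, for suitable stability functions, the limited step is still dissipative. This argument uses multipliers in the manner of absolute stability theory in control \cite{MR}. For the stiff error bounds we use the exact solution as a weight, as in the general relative entropy method \cite{MMP}.

Section~\ref{sec:tools} collects the tools, including the comparison principle. Section~\ref{sec:stab} states the main theorem, defines the schemes and proves their stability. The error bounds are proved in Section~\ref{sec:conv}, and Section~\ref{sec:ex} gives a third order scheme in closed form and two model problems.

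\section{Weighted Norms and the Patankar Step}\label{sec:tools}
Inequalities, products, quotients, roots and absolute values of vectors are understood componentwise, and $\bx_\pm=\max(\pm\bx,\zero)$.

\subsection{Functions of dissipative matrices}
For $\bv>\zero$ let $\ip{\bx,\by}_\bv=\sum_ix_iy_i/v_i$, with norm $\norm\cdot_\bv$. Then $\norm\bx_1\le\norm\bv_1^{1/2}\norm\bx_\bv$, and the $\chi^2$-distance of $\bx$ to $\bv$ is
\begin{equation}\label{eq:chi}
\norm{\bx-\bv}_\bv^2=\norm\bx_\bv^2-2\,\one^T\bx+\one^T\bv .
\end{equation}
The next lemma is standard.

\begin{lem}\label{lem:diss}
Let $\bv>\zero$ and $\bx\in\mathbb R^N$.
\begin{enumerate}
\item If $\bL$ is a Metzler matrix with $\one^T\bL\le\zero$ and $\bL\bv\le\kappa\bv$, then $2\ip{\bx,\bL\bx}_\bv\le\kappa\norm\bx_\bv^2$.
\item If $\bA$ is a generator and $t\ge0$, then $\norm{e^{t\bA}\bx}_{e^{t\bA}\bv}\le\norm\bx_\bv$.
\end{enumerate}
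\end{lem}
\begin{proof}
With $\xi_i=x_i/v_i$, part a) follows from
\[
2\ip{\bx,\bL\bx}_\bv=\sum_i(\bL\bv)_i\xi_i^2+\sum_j(\one^T\bL)_jv_j\xi_j^2-\sum_{i\ne j}L_{ij}v_j(\xi_i-\xi_j)^2 .
\]
For b), the Cauchy--Schwarz inequality gives $(e^{t\bA}\bx)^2/e^{t\bA}\bv\le e^{t\bA}(\bx^2/\bv)$. Now sum the components.
\end{proof}

Let $\cF$ be the algebra of functions $f(z)=\int_{[0,\infty)}e^{tz}\,d\nu(t)$, where $\nu$ is a real measure with $\int e^{3t/2}\,d\abs\nu<\infty$. Let $\cF_+$ be the subset with $\nu\ge0$. Each $f\in\cF$ and its derivative are bounded on $\re z\le1$. If the spectrum of $\bL$ lies in this half-plane, then $f(\bL)=\int e^{t\bL}\,d\nu(t)$. In particular, $f(\bL)\ge\zero$ if $\bL$ is also a Metzler matrix and $f\in\cF_+$. We use von Neumann's inequality in the following form, which is a consequence of the unitary dilation of the contraction semigroup $e^{t(\bL-\kappa\bI)}$.

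\begin{thm}[{\cite[Chapter I]{SNF}}]\label{thm:vN}
Let $\ip{\bx,\bL\bx}\le\kappa\norm\bx^2$ for all $\bx$ in some inner product, where $0\le\kappa\le1$. For $f_1,\dots,f_m\in\cF$,
\[
\sum_j\norm{f_j(\bL)\bx}^2\le\norm\bx^2\sup_{\re z=\kappa}\sum_j\abs{f_j(z)}^2 .
\]
\end{thm}

If $f\in\cF$ and $f(z)=\cO(z^k)$ as $z\to0$, then $\nu$ annihilates the polynomials of degree less than $k$. In any norm with $\norm{e^{t\bL}}\le e^t$ for $t\ge0$, Taylor's formula for $e^{t\bL}\bx$ therefore gives
\begin{equation}\label{eq:taylor}
\norm{f(\bL)\bx}\le C_f\norm{\bL^k\bx},\qquad C_f=\int\frac{t^ke^t}{k!}\,d\abs\nu(t).
\end{equation}

\subsection{A comparison principle}
Fix $\by,\bu>\zero$ and $\varepsilon>0$. For a generator $\bF$ define
\begin{equation}\label{eq:P}
\bY=\by+\bF\one,\qquad \bsig=\sqrt{\bY^2+\varepsilon^2(\bY-\bu)^2},\qquad
\cP(\bF)=\bigl(\bI-\bF\diag(\bsig)^{-1}\bigr)^{-1}\by .
\end{equation}
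Thus $\bsig$ is a regularized absolute value of the unweighted update $\bY$. It is positive because $\bu>\zero$.

\begin{lem}\label{lem:P}
We have $\zero<\cP(\bF)\le\bsig$ and $\one^T\cP(\bF)=\one^T\by$. For every $\bx\ge\zero$ with $\one^T\bx=\one^T\by$,
\begin{equation}\label{eq:Perr}
\norm{\cP(\bF)-\bx}_1\le2\norm{(\bsig-\bx)_+}_1\le2\norm{\bY-\bx}_1+2\varepsilon\norm{\bY-\bu}_1 .
\end{equation}
\end{lem}
\begin{proof}
The matrix $\bM=\bI-\bF\diag(\bsig)^{-1}$ has nonpositive off-diagonal entries and unit column sums. Hence $\bM^{-1}$ exists, is nonnegative and has unit column sums, which gives positivity and conservation. Furthermore,
\[
\bM\bsig=\bsig-\bF\one=\by+(\bsig-\bY)\ge\by ,
\]
so $\bsig\ge\bM^{-1}\by=\cP(\bF)$. The components of $\cP(\bF)-\bx$ sum to zero, so its $1$-norm is twice that of its positive part. This proves the first inequality in \eqref{eq:Perr}. The second follows from $\bsig-\bx\le\abs{\bY-\bx}+\varepsilon\abs{\bY-\bu}$.
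\end{proof}

\section{Globally Stable MPRK Schemes of Arbitrary Order}\label{sec:stab}
We write $t_n=n\dt$. The main result is the following.

\begin{thm}\label{thm:main}
For every $p\in\mathbb N$ and $M\ge1$ there is an MPRK scheme \eqref{eq:mprk} with a nonnegative Butcher tableau, unconditionally positive and conservative for every PDS \eqref{eq:pds}, that has the properties below. In a)--d) the scheme is applied to \eqref{eq:lin} with any generator $\bA$ of any dimension, and $C$ depends only on $p$ and $M$.
\begin{enumerate}
\item (Invariants and $L$-stability) All linear invariants are conserved. The Jacobian of the step at a positive steady state is $\widetilde R(\dt\bA)$, where $\widetilde R$ is rational, $\abs{\widetilde R(z)}\le1$ for $\re z\le0$, and $\widetilde R(\infty)=0$.
\item (Global stability) Let $\dt>0$ be arbitrary. For every $\by^0>\zero$ the iterates converge exponentially to $\lim_{t\to\infty}\by(t)$. Every steady state $\by^*\ge\zero$ is stable, that is, $\sup_n\norm{\by^n-\by^*}_1\to0$ as $\by^0\to\by^*$. If $\by^*>\zero$, then for every $\by^n>\zero$,
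\[
\norm{\by^{n+1}-\by^*}_{\by^*}\le\norm{\by^n-\by^*}_{\by^*}.
\]
\item (Stiff convergence) Let $\bv(t)=e^{t\bA}\bv^0$, where $\bv^0>\zero$ and $\abs{\bA\bv^0}\le K\bv^0$. If $CK\dt\le1$, then for every $\by^0>\zero$,
\[
\norm{\by^n-\bv(t_n)}_{\bv(t_n)}\le e^{CKt_n}\Bigl(\norm{\by^0-\bv^0}_{\bv^0}+Ct_n\dt^p\bigl(\norm{\bv^0}_{\bv^0}+\norm{\bA^{p+1}\bv^0}_{\bv^0}\bigr)\Bigr).
\]
\item (Stiff convergence with small components) For all $\dt>0$ and $\by^0>\zero$, the estimate
\begin{equation}\label{eq:l1}
\norm{\by^n-\by(t_n)}_1\le Ct_n\dt^p\bigl(\norm{\by^0}_1+\norm{\bA^{p+1}\by^0}_1\bigr)
\end{equation}
holds for $n=1$. It holds for all $n$ if $\bA$ is parabolic in the sense that
\begin{equation}\label{eq:sect}
\norm{(z\bI-\bA)^{-1}}_1\le M/\abs z\qquad\text{for }\re z>0 .
\end{equation}
\item (Nonlinear systems) Let $\bA(\cdot)$ extend to a $\mathcal C^p$ function on a neighborhood of the closed simplex $\Sigma=\{\by\ge\zero\mid\one^T\by=m\}$. Then the scheme applied to \eqref{eq:pds} satisfies $\norm{\by^n-\by(t_n)}_1=\cO(\dt^p)$ on bounded time intervals, uniformly over all positive $\by^0\in\Sigma$.
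\end{enumerate}
\end{thm}

\begin{rem}
The choice $\bv^0=\by^0$ turns c) into an error bound. Its step size condition involves only the relative rate of change of the solution, and not $\norm\bA$. The number $M$ enters the construction only to secure the last assertion of d).
\end{rem}

\subsection{Definition of the schemes}
\begin{defn}\label{def:adm}
Let $0<\gamma\le1/(p+1)$ and $\zeta(z)=(1-\gamma z)^{-1}$. Let $r$ be a real polynomial in $\zeta$ without constant term, and put
\[
w=2\zeta-1=\frac{1+\gamma z}{1-\gamma z},\qquad R=wr,\qquad \psi=\frac{1-R}{1-\zeta}.
\]
The pair $(\gamma,r)$ is \emph{admissible of order $p$} if $R(z)=e^z+\cO(z^{p+1})$ and there are $H\in\cF_+$, $c_0>0$ and $q\in\mathbb N$ such that $E=\psi-(1-\zeta)r-H$ satisfies
\begin{equation}\label{eq:adm}
\abs r^2+\abs E^2+c_0\abs{1-\zeta}^{2q}\le1\qquad\text{on the imaginary axis.}
\end{equation}
\end{defn}

We regard all these expressions as functions of $z$. Since $R(0)=1$, the function $\psi$ is a polynomial in $\zeta$. Since $\gamma\le\frac12$, they all belong to $\cF$. Evaluating \eqref{eq:adm} at $z=0$ gives $E(0)=0$, and so
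\begin{equation}\label{eq:psi0}
H(0)=\psi(0)=1/\gamma\ge2 .
\end{equation}

Fix an admissible pair. Let $c_j$ and $b_j>0$ be the nodes and weights of the Gauss rule on $[0,1]$ with $\lceil p/2\rceil$ nodes. Choose
\[
0<\varepsilon\le\min(1,\dt^{p+1}),\qquad\theta=\frac{\varepsilon^2}{1+\varepsilon^2}\le\frac12 .
\]
The parameter $\varepsilon$ only keeps the denominators positive and finite, and it may be arbitrarily small. Given $\by^n>\zero$, one step is defined as follows, where $\cP$ is always formed with $\by=\by^n$ and the vector $\bu$ from \eqref{eq:W}.

\begin{enumerate}[label=\arabic*.]
\item With $\bL=\dt\bA(\by^n)$ and $\bG=\zeta(\bL)=(\bI-\gamma\bL)^{-1}$, compute the positive vectors
\begin{equation}\label{eq:W}
\bu=\bG\by^n,\qquad\bW=\gamma\bG\bigl((1-\theta)(\psi(\bL)\by^n)_++\theta\by^n\bigr).
\end{equation}
This requires only implicit Euler steps, all with the same matrix.
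\item Compute the stages $\by_j=\by^{(p-1)}(c_j)$ from the finite recursion
\begin{equation}\label{eq:stages}
\by^{(0)}(c)=\by^n,\qquad\by^{(k)}(c)=\cP\Bigl(c\dt\sum_jb_j\bP\bigl(\by^{(k-1)}(cc_j)\bigr)\Bigr),
\end{equation}
and put $\bV=\sum_jb_j\by_j$. Let $\overline\bV$ be the result of the same computation with $\bP(\cdot)$ replaced by $\bA(\by^n)\diag(\cdot)$.
\item Set
\begin{equation}\label{eq:final}
\bom=\frac{\bW+\abs{\bV-\overline\bV}}{\overline\bV+\abs{\bV-\overline\bV}},\qquad
\by^{n+1}=\cP\Bigl(\dt\sum_jb_j\bP(\by_j)\diag(\bom)\Bigr).
\end{equation}
\end{enumerate}

This is a scheme of the form \eqref{eq:mprk}. Its nonzero Butcher coefficients are the numbers $cb_j$ and $b_j$. Its denominators are the vectors $\bsig$ from \eqref{eq:P} in the stages, and $\bsig/\bom$ in the update. It is positive and conservative by Lemma~\ref{lem:P}.

We will show that every admissible pair yields a), b), c) and e). Proposition~\ref{prop:exist} constructs admissible pairs of every order, and d) is proved for those pairs.

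\subsection{Global stability}
For the linear system \eqref{eq:lin} we have $\overline\bV=\bV$, so the generator in \eqref{eq:final} is $\bF=\bL\diag(\bW)$. Write $\by=\by^n$ and
\begin{equation}\label{eq:X}
\bd=(\psi(\bL)\by)_-,\qquad\bX=\by+(\bG-\bI)(\psi(\bL)\by)_+=R(\bL)\by+(\bG-\bI)\bd .
\end{equation}
Since $\gamma\bL\bG=\bG-\bI$ and $\varepsilon^2(1-\theta)=\theta$, the quantities in \eqref{eq:P} become
\begin{equation}\label{eq:sig}
\bY=(1-\theta)\bX+\theta\bu,\qquad\bsig^2=(1-\theta)\bX^2+\theta\bu^2 .
\end{equation}
The vectors $\by^{n+1}$, $\bX$ and $\bu$ have the same component sum, and $\zero<\by^{n+1}\le\bsig$. Hence \eqref{eq:chi} gives
\begin{equation}\label{eq:fejer}
\norm{\by^{n+1}-\bv}_\bv^2\le(1-\theta)\norm{\bX-\bv}_\bv^2+\theta\norm{\bu-\bv}_\bv^2\qquad\text{for every }\bv>\zero .
\end{equation}
To control $\bX$, we first treat $\bd$ as an arbitrary perturbation.

\begin{prop}\label{prop:energy}
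Let $(\gamma,r)$ be admissible and let $\bL,\kappa$ be as in Theorem~\ref{thm:vN}. For all $\bx,\bd$,
\begin{multline*}
\norm{R(\bL)\bx+(\bG-\bI)\bd}^2+c_0\norm{(\bI-\bG)^q\bx}^2\\
\le\norm\bx^2+2\ip{\bd,\bd+(\psi-H)(\bL)\bx}+C\kappa\bigl(\norm\bx^2+\norm\bd^2\bigr),
\end{multline*}
where $\bG=\zeta(\bL)$ and $C$ depends only on the data in Definition~\ref{def:adm}.
\end{prop}
\begin{proof}
We omit the argument $\bL$ and let $\eta$ denote terms bounded by $C\kappa(\norm\bx^2+\norm\bd^2)$. Functions in $\cF$ are bounded and Lipschitz continuous on $\re z\le1$, and $\abs w=1$ on the imaginary axis. Theorem~\ref{thm:vN} and \eqref{eq:adm} therefore give $\norm w\le1+C\kappa$ and
\begin{equation}\label{eq:col}
\norm{r\bx}^2+\norm{E\bx}^2+c_0\norm{(\bI-\bG)^q\bx}^2\le\norm\bx^2+\eta .
\end{equation}
With $\ba=r\bx+\frac12\bd$ we have $R\bx+(\bG-\bI)\bd=w\ba-\frac12\bd$, and
\begin{align*}
\norm{w\ba-\tfrac12\bd}^2&=\norm{w\ba}^2-\ip{R\bx,\bd}-\tfrac12\ip{w\bd,\bd}+\tfrac14\norm\bd^2\\
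&\le\norm\ba^2-\ip{R\bx,\bd}+\tfrac34\norm\bd^2+\eta
=\norm{r\bx}^2+\ip{(r-R)\bx,\bd}+\norm\bd^2+\eta .
\end{align*}
Now insert $r-R=2(1-\zeta)r=2(\psi-H-E)$, use $-2\ip{E\bx,\bd}\le\norm{E\bx}^2+\norm\bd^2$, and apply \eqref{eq:col}.
\end{proof}

For any Metzler matrix $\bL$ with $\one^T\bL\le\zero$, the formulas \eqref{eq:X}, \eqref{eq:sig} and $\bu=\bG\by$ define a Lipschitz continuous map $\by\mapsto\bsig_\bL(\by)\ge\zero$.

\begin{cor}\label{cor:energy}
If in addition $\bL\bv\le\zero$ for some $\bv>\zero$, then for all $\by\ge\zero$,
\[
\norm{\bsig_\bL(\by)}_\bv^2\le\norm\by_\bv^2-\tfrac12c_0\norm{(\bI-\bG)^q\by}_\bv^2 .
\]
\end{cor}
\begin{proof}
By Lemma~\ref{lem:diss}, Proposition~\ref{prop:energy} applies with $\kappa=0$, $\bx=\by$ and $\bd=(\psi(\bL)\by)_-$. Here
\begin{equation}\label{eq:signs}
\ip{\bd,\bd+\psi(\bL)\by}_\bv=0,\qquad\ip{\bd,H(\bL)\by}_\bv\ge0 .
\end{equation}
Thus $\norm\bX_\bv^2\le\norm\by_\bv^2-c_0\norm{(\bI-\bG)^q\by}_\bv^2$. Moreover, $\norm\bu_\bv\le\norm\by_\bv$ and $\theta\le\frac12$.
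\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} a) and b)]
a) The increment $\by^{n+1}-\by^n=\bL(\bW\by^{n+1}/\bsig)$ lies in the range of $\bA$, so all linear invariants are conserved. Let $\by^*>\zero$ be a steady state. Since $\psi(\bL)\by^*=\by^*/\gamma>\zero$, we have $\bd=\zero$ for $\by$ near $\by^*$. Then $\bY=\widetilde R(\bL)\by>\zero$ with $\widetilde R=(1-\theta)R+\theta\zeta$. Also $\bY-\bu=\cO(\norm{\by-\by^*})$, whence $\bsig-\bY=\cO(\norm{\by-\by^*}^2)$. The first inequality in \eqref{eq:Perr} with $\bx=\bY$ shows that the Jacobian is $\widetilde R(\bL)$. The function $\widetilde R$ is a polynomial in $\zeta$ without constant term, so $\widetilde R(\infty)=0$. The bound $\abs{\widetilde R}\le1$ follows from \eqref{eq:adm} and the maximum principle.

b) The inequality for $\by^*>\zero$ follows from $\zero<\by^{n+1}\le\bsig_\bL(\by^n)$, Corollary~\ref{cor:energy} and \eqref{eq:chi}. For the other assertions, split the indices into the transient ones and those in closed communicating classes, so that
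\[
\bA=\begin{pmatrix}\bA_T&\zero\\ *&\bA_C\end{pmatrix}.
\]
The block $\bA_T$, which may be absent, has its spectrum in $\re z<0$. The block $\bA_C$ is a direct sum of irreducible generators, so $\bA_C\bpi=\zero$ for some $\bpi>\zero$. The triangular structure gives
\begin{equation}\label{eq:block}
\bsig_\bL(\by)_T=\bsig_{\bL_T}(\by_T),\qquad\bsig_\bL(\zero,\by_C)_C=\bsig_{\bL_C}(\by_C).
\end{equation}
In the rest of this proof, constants may depend on $\bA$, $\dt$ and an upper bound for $\norm{\by^0}_1$.

Apply Corollary~\ref{cor:energy} to $\bL_T$ with $\bv=-\bA_T^{-1}\one>\zero$. Since $\bI-\zeta(\bL_T)$ is invertible, there is $\lambda<1$ with $\norm{\by_T^n}_\bv\le\lambda^n\norm{\by_T^0}_\bv=:\delta_n$.

The projection $\Pi=\lim_{t\to\infty}e^{t\bA_C}$ onto $\ker(\bA_C)$ is a contraction in $\norm\cdot_{\bpi}$, and hence orthogonal. The kernel of $(\bI-\zeta(\bL_C))^q$ is also $\ker(\bA_C)$, because the eigenvalue $0$ of $\bA_C$ is semisimple. Put $e_n=\norm{(\bI-\Pi)\by_C^n}_{\bpi}^2$. Corollary~\ref{cor:energy} for $\bL_C$, \eqref{eq:block} and the Lipschitz continuity of $\bsig_\bL$ yield, for some $c\in(0,1)$,
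\[
\norm{\by_C^{n+1}}_{\bpi}^2\le\norm{\by_C^n}_{\bpi}^2-ce_n+\cO(\delta_n).
\]
By a), the vector $\by^\infty=\lim_{t\to\infty}e^{t\bA}\by^n$ does not depend on $n$. It satisfies $\by_T^\infty=\zero$ and $\Pi\by_C^n=\by_C^\infty+\cO(\delta_n)$. Since $\norm{\by_C^n}_{\bpi}^2=\norm{\Pi\by_C^n}_{\bpi}^2+e_n$, we obtain
\[
e_{n+1}\le(1-c)e_n+\cO(\delta_n).
\]
Hence $\by^n\to\by^\infty$ exponentially. Finally, let $\by^*\ge\zero$ be a steady state and $\norm{\by^0-\by^*}_1\le\delta\le1$. Then $\delta_0$, $e_0$ and $\norm{\by^\infty-\by^*}_1$ are $\cO(\delta)$, and the same estimates give $\sup_n\norm{\by^n-\by^*}_1=\cO(\sqrt\delta)$.
\end{proof}

\begin{rem}\label{rem:barrier}
The positive part in \eqref{eq:W} would be unnecessary if $\gamma\zeta\psi=(R-1)/z$ belonged to $\cF_+$. For $p\ge3$ this is incompatible with $L$-stability. Indeed, suppose that $R$ and $(R-1)/z$ are represented by the measures $\mu$ and $\nu\ge0$. Then $\int(t-1)_+^3\,d\mu=3\int(t-1)_+^2\,d\nu\ge0$. On the other hand, order three implies $\int(t-1)^j\,d\mu=0$ for $j=1,2,3$. The identity $\abs x^3=\frac{12}\pi\int_0^\infty(\cos\xi x-1+\frac12\xi^2x^2)\xi^{-4}\,d\xi$ then gives
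\[
2\int(t-1)_+^3\,d\mu=\int\abs{t-1}^3\,d\mu=\frac{12}\pi\int_0^\infty\frac{\re\bigl(e^{-\ii\xi}R(\ii\xi)\bigr)-1}{\xi^4}\,d\xi<0 .
\]
\end{rem}

\subsection{Admissible pairs of every order}
The map $z\mapsto w$ sends the closed left half-plane, including $\infty$, onto the closed unit disc. The points $z=0,\,-1/\gamma,\,\infty$ correspond to $w=1,\,0,\,-1$, and
\[
\zeta=\frac{1+w}2,\qquad e^z=\exp\Bigl(\frac{w-1}{\gamma(w+1)}\Bigr).
\]
Fix $q\ge2$ with $2q\ge p+2$ and define
\[
\chi=1-\Bigl(-\frac{(1-\zeta)^2}{w}\Bigr)^q .
\]
Because $w+(1-\zeta)^2=\zeta^2$, the function $\chi$ has a double zero at $w=-1$. On the unit circle, with $s=\abs{1-\zeta}\in[0,1]$, we have $\chi=1-s^{2q}$ and $\abs\zeta^2=1-s^2$.

\begin{prop}\label{prop:exist}
For every sufficiently small $\gamma>0$ there is an admissible pair $(\gamma,r)$ of order $p$ with
\begin{equation}\label{eq:approx}
\abs{R-\chi e^z}\le2\gamma\abs\zeta\,\abs{1-\zeta}^{2q}\qquad\text{for }\tfrac12\le\abs w\le1 .
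\end{equation}
In particular, $R(z)=e^z+\cO(z^{2q})$.
\end{prop}
\begin{proof}
In this proof, constants depend only on $q$.

\emph{Construction of $r$.} Let $Z=\zeta(1-\zeta)^{2q}$. The function $\chi e^z/Z$ is holomorphic for $0<\abs w<1$ and has a pole of order $q$ at $w=0$. Let $\Lambda$ be the sum of the terms with exponents $-q,\dots,0$ in its Laurent series. On $\abs w=\frac12$ we have $\abs{e^z}\le e^{-1/(3\gamma)}$. For small $\gamma$, Cauchy's estimates thus give $\abs\Lambda\le Ce^{-1/(3\gamma)}\le\gamma$ on $\frac12\le\abs w\le1$.

The function $(\chi e^z-Z\Lambda)/(w\zeta)$ is holomorphic in the open disc and near $w=1$. It is continuous on the closed disc, because $\abs{e^z}\le1$ and $\chi/\zeta$ vanishes at $w=-1$. We can therefore write it as $Q+(1-\zeta)^{2q}g$, where $Q$ is its Taylor polynomial of degree $2q-1$ at $w=1$, and $g$ is holomorphic in the open disc and continuous on its closure. All Taylor coefficients are real. A Fej\'er mean of $g$ provides a real polynomial $\tilde g$ with $\abs{\tilde g-g}\le\gamma$ on the disc. Put
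\[
r=\zeta\bigl(Q+(1-\zeta)^{2q}\tilde g\bigr).
\]
Then $R-\chi e^z=Z\bigl(w(\tilde g-g)-\Lambda\bigr)$, which proves \eqref{eq:approx}. For $\gamma\le\frac18$ it follows that on the imaginary axis
\begin{equation}\label{eq:Rbounds}
\abs r=\abs R\le1-\tfrac34s^{2q},\qquad\abs{R-e^z}\le\tfrac54s^{2q}.
\end{equation}

\emph{Construction of $H$.} We have $\psi-(1-\zeta)r=(1-\zeta^2R/w)/(1-\zeta)$. Replacing $R$ by $e^z$ in this expression gives
\[
H_0=1+\frac{e^z-1}{\gamma z}-\frac{e^z}{1+\gamma z}
=1+\frac1\gamma\int_0^1\bigl(1-e^{-(1-t)/\gamma}\bigr)e^{tz}\,dt-\frac{e^{-1/\gamma}}{1+\gamma z}.
\]
By \eqref{eq:Rbounds}, $q\ge2$ and $s(1-s^2)\le\frac25$, on the imaginary axis
\begin{equation}\label{eq:H0}
\abs{\psi-(1-\zeta)r-H_0}\le\tfrac54(1-s^2)s^{2q-1}\le\tfrac12s^q .
\end{equation}
Only the last, exponentially small term keeps $H_0$ out of $\cF_+$. To replace it, let $k$ be the polynomial of degree less than $q$ with $\int_0^{1/2}t^jk(t)\,dt=j!\,(-\gamma)^j$ for $0\le j<q$, and put
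\[
H=1+\frac1\gamma\int_0^1\bigl(1-e^{-(1-t)/\gamma}\bigr)e^{tz}\,dt-e^{-1/\gamma}\int_0^{1/2}k(t)e^{tz}\,dt .
\]
The polynomial $k$ is bounded on $[0,\frac12]$ uniformly for $\gamma\le1$, so $H\in\cF_+$ for small $\gamma$. The functions $\int_0^{1/2}k(t)e^{tz}\,dt$ and $(1+\gamma z)^{-1}$ have the same Taylor polynomial of degree $q-1$ at $z=0$. Their derivatives of orders $0,\dots,q$ are bounded on the imaginary axis, uniformly in $\gamma$. On that axis $\min(1,\abs z)\le\sqrt2\,s/\gamma$, and hence for small $\gamma$
\[
\abs{H-H_0}\le Ce^{-1/\gamma}\min(1,\abs z)^q\le Ce^{-1/\gamma}\gamma^{-q}s^q\le\tfrac14s^q .
\]
With \eqref{eq:H0} we obtain $\abs E\le\frac34s^q$. By \eqref{eq:Rbounds}, $\abs r^2+\abs E^2\le1-\frac34s^{2q}+\frac9{16}s^{2q}$, which is \eqref{eq:adm} with $c_0=\frac3{16}$.
\end{proof}

\section{Convergence without Order Reduction}\label{sec:conv}

\subsection{Stiff systems with bounded relative rates}
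Inequality \eqref{eq:fejer} holds for every positive vector. We can therefore let the weight move with an exact solution.

\begin{proof}[Proof of Theorem~\ref{thm:main} c)]
Since $e^{t\bA}\ge\zero$, the assumption implies $\abs{\bv'(t)}\le K\bv(t)$ for all $t\ge0$. Let $\kappa=K\dt\le1$, $\bv=\bv(t_n)$ and $\bv^+=e^\bL\bv$. Then
\[
e^{-\kappa t}\bv\le e^{t\bL}\bv\le e^{\kappa t}\bv\qquad\text{for }t\ge0,
\]
and so $\abs{f(\bL)\bv-f(0)\bv}\le C_f\kappa\bv$ for every $f\in\cF$. If $\kappa$ is below a threshold depending only on the scheme, \eqref{eq:psi0} gives
\[
\psi(\bL)\bv\ge\bv,\qquad\abs{(\psi-H)(\bL)\bv}\le C\kappa\bv .
\]
Put $\bx=\by^n-\bv$, so that $\bd=(\psi(\bL)\bx+\psi(\bL)\bv)_-$. Then $\bd\le\abs{\psi(\bL)\bx}$, and $v_i\le\abs{\psi(\bL)\bx}_i$ whenever $d_i>0$. By Lemma~\ref{lem:diss}~a) and Theorem~\ref{thm:vN},
\[
\max\bigl(\norm\bd_\bv^2,\ip{\bd,\bv}_\bv\bigr)\le\norm{\psi(\bL)\bx}_\bv^2\le C\norm\bx_\bv^2 .
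\]
The relations \eqref{eq:signs} hold for $\by=\by^n=\bx+\bv$ and yield
\[
\ip{\bd,\bd+(\psi-H)(\bL)\bx}_\bv\le-\ip{\bd,(\psi-H)(\bL)\bv}_\bv\le C\kappa\norm\bx_\bv^2 .
\]
Proposition~\ref{prop:energy} now gives $\norm{\bX-R(\bL)\bv}_\bv\le(1+C\kappa)\norm\bx_\bv$. Using \eqref{eq:taylor} for $R-e^z$ and Theorem~\ref{thm:vN} for $\zeta$ and $\zeta-e^z$, we find
\[
\norm{\bX-\bv^+}_\bv\le(1+C\kappa)\norm\bx_\bv+C\norm{\bL^{p+1}\bv}_\bv,\qquad
\norm{\bu-\bv^+}_\bv\le(1+C\kappa)\norm\bx_\bv+C\norm\bv_\bv .
\]
Apply \eqref{eq:fejer} with the vector $\bv^+$. Since $\norm\cdot_{\bv^+}\le e^{\kappa/2}\norm\cdot_\bv$ and $\sqrt\theta\le\dt^{p+1}$, Minkowski's inequality leads to
\[
\norm{\by^{n+1}-\bv^+}_{\bv^+}\le e^{C\kappa}\Bigl(\norm{\by^n-\bv}_\bv+C\dt^{p+1}\bigl(\norm\bv_\bv+\norm{\bA^{p+1}\bv}_\bv\bigr)\Bigr).
\]
By Lemma~\ref{lem:diss}~b), the last two norms are bounded by their values at $t=0$. Induction on $n$ completes the proof.
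\end{proof}

\subsection{Stiff systems with small components}
\begin{proof}[Proof of Theorem~\ref{thm:main} d)]
Take the pair from Proposition~\ref{prop:exist}, with $\gamma$ so small that $\ell=q^2\gamma\le\frac12$.

\emph{The local error.} The Radau rule on $[1-\ell,1]$ with nodes $\tau_1<\dots<\tau_q=1$ is exact up to degree $2q-2$. Its weights $\beta_j$ are positive, and $\beta_q=\ell/q^2=\gamma$. Define
\begin{align*}
B_1&=\frac{e^z-R}{1-\zeta}=\psi-\Bigl(1-e^z+\frac1\gamma\int_0^1e^{tz}\,dt\Bigr),&
B_2&=\frac1\gamma\Bigl(\int_{1-\ell}^1e^{tz}\,dt-\sum_{j=1}^q\beta_je^{\tau_jz}\Bigr).
\end{align*}
Both functions belong to $\cF$ and are $\cO(z^{2q-1})$, hence $\cO(z^{p+1})$, at $z=0$. The last Radau node cancels the term $-e^z$, so that
\[
\psi-B_1-B_2=1+\frac1\gamma\int_0^{1-\ell}e^{tz}\,dt+\frac1\gamma\sum_{j<q}\beta_je^{\tau_jz}\in\cF_+ .
\]
For $\by=\by^n>\zero$ this implies $\bd\le\abs{B_1(\bL)\by}+\abs{B_2(\bL)\by}$. Furthermore, $\bX-e^\bL\by=(\bG-\bI)(B_1(\bL)\by+\bd)$, where $\norm{\bG-\bI}_1\le2$, and $\norm{\bu-e^\bL\by}_1\le2\norm{\by^0}_1$. By \eqref{eq:Perr}, \eqref{eq:sig} and $\theta\le\varepsilon\le1$, the local error $\be^n=\by^{n+1}-e^\bL\by^n$ satisfies
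\begin{equation}\label{eq:loc}
\norm{\be^n}_1\le4\norm{\bX-e^\bL\by^n}_1+8\varepsilon\norm{\by^0}_1\le16\sum_{i=1}^2\norm{B_i(\bL)\by^n}_1+8\varepsilon\norm{\by^0}_1 .
\end{equation}
Together with \eqref{eq:taylor}, this proves \eqref{eq:l1} for $n=1$.

\emph{The global error.} Insert
\begin{equation}\label{eq:voc}
\by^n=e^{n\bL}\by^0+\sum_{j<n}e^{(n-1-j)\bL}\be^j
\end{equation}
into \eqref{eq:loc}. With \eqref{eq:taylor} and $\norm{e^{n\bL}}_1=1$ we obtain $\norm{\be^n}_1\le\rho+\sum_{j<n}k_{n-1-j}\norm{\be^j}_1$, where
\[
\rho=C\dt^{p+1}\bigl(\norm{\by^0}_1+\norm{\bA^{p+1}\by^0}_1\bigr),\qquad k_n=16\sum_{i=1}^2\norm{B_i(\bL)e^{n\bL}}_1 .
\]
If $\sum_{n\ge0}k_n\le\frac12$, then $\norm{\be^n}_1\le2\rho$ by induction, and \eqref{eq:voc} gives \eqref{eq:l1}. It remains to verify this bound under \eqref{eq:sect}. From here on, $C'$ denotes constants that depend on $q$ and $M$ but not on $\gamma$.

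Condition \eqref{eq:sect} also holds for $\bL=\dt\bA$. A Neumann series around $\ii\im z$ gives $\norm{(z\bI-\bL)^{-1}}_1\le3M/\abs z$ for all $z\ne0$ on or to the right of
\[
\Gamma=\{z\mid\re z=-\abs{\im z}/(2M)\}.
\]
The functions $B_i(z)e^{nz}$ vanish at $0$ and are $\cO(1/\abs z)$ at infinity to the left of $\Gamma$. Therefore
\[
B_i(\bL)e^{n\bL}=\frac1{2\pi\ii}\int_\Gamma B_i(z)e^{nz}(z\bI-\bL)^{-1}\,dz .
\]
On $\Gamma$ we have $\abs z/(3M)\le-\re z\le\abs z/2$. This implies $\sum_{n\ge0}\abs{e^{nz}}\le1+3M/\abs z$ and $\frac13\le\abs w^2\le1$. In addition, $\abs{1-\zeta}\le\min(1,\gamma\abs z)$ and $\abs\zeta\le\min(1,1/(\gamma\abs z))$. Using \eqref{eq:approx} for $B_1$ and the Taylor remainder of the Radau rule for $B_2$, we find on $\Gamma$
\[
\abs{B_1}+\abs{B_2}\le C'(\gamma\abs z)^{2q-1}e^{-\abs z/(6M)}+C'\gamma\min\bigl((\gamma\abs z)^3,(\gamma\abs z)^{-1}\bigr).
\]
Consequently,
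\[
\sum_{n\ge0}k_n\le C'\int_\Gamma\bigl(\abs{B_1}+\abs{B_2}\bigr)\Bigl(1+\frac1{\abs z}\Bigr)\frac{\abs{dz}}{\abs z}\le C'(\gamma^{2q-1}+\gamma),
\]
where the second term is integrated in the variable $\gamma\abs z$. We fix $\gamma$, depending only on $p$ and $M$, such that the right-hand side is at most $\frac12$.
\end{proof}

\subsection{Nonlinear systems}
The usual proofs of order expand the Patankar weights and hence divide by solution components. Estimate \eqref{eq:Perr} avoids this division.

\begin{proof}[Proof of Theorem~\ref{thm:main} e)]
Since $\Sigma$ is bounded, it suffices to consider small $\dt$. All $\cO$-terms below are uniform over positive $\by^n\in\Sigma$. Let $\bx(t)$ be the exact solution with $\bx(0)=\by^n$. It stays in $\Sigma$, as do all stages, and its derivatives up to order $p+1$ are uniformly bounded.

We claim that $\by^{(k)}(c)=\bx(c\dt)+\cO(\dt^{k+1})$ for $k\le p-1$. This is clear for $k=0$. If it holds for $k-1$, then the unweighted update $\bY$ belonging to \eqref{eq:stages} equals $\bx(c\dt)+\cO(\dt^{k+1})$, because the Gauss rule is exact up to degree $p-1$. Now \eqref{eq:Perr} proves the claim for $k$. The claim applies to the frozen system as well. Hence
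\begin{equation}\label{eq:quad}
\by^n+\dt\sum_jb_j\bA(\by_j)\by_j=\bx(\dt)+\cO(\dt^{p+1}),\qquad
\overline\bV=\int_0^1e^{t\bL}\by^n\,dt+\cO(\dt^p).
\end{equation}

Next, $\gamma\psi=(1-\gamma z)(R-1)/z$ has the Taylor polynomial
\[
T(z)=1+\sum_{j=1}^{p-1}\frac{1-(j+1)\gamma}{(j+1)!}z^j ,
\]
whose coefficients are positive. So are the coefficients of its expansion around $-\delta$, for some small $\delta>0$. For small $\dt$ we have $\bL+\delta\bI\ge\zero$ and thus $T(\bL)\ge\zero$. It follows that $(\psi(\bL)\by^n)_-=\cO(\dt^p)$. Since $\gamma\zeta\psi=(R-1)/z=\int_0^1e^{tz}\,dt+\cO(z^p)$, equations \eqref{eq:W} and \eqref{eq:quad} give $\bW-\overline\bV=\cO(\dt^p)$. By the definition of $\bom$,
\[
\sum_jb_j\by_j\abs{\bom-\one}=\frac{\bV\,\abs{\bW-\overline\bV}}{\overline\bV+\abs{\bV-\overline\bV}}\le\abs{\bW-\overline\bV}=\cO(\dt^p).
\]
The unweighted update belonging to \eqref{eq:final} is $\bY=\by^n+\dt\sum_jb_j\bA(\by_j)(\by_j\bom)$. By the last estimate and \eqref{eq:quad}, it equals $\bx(\dt)+\cO(\dt^{p+1})$, and by \eqref{eq:Perr} so does $\by^{n+1}$. The exact flow is Lipschitz continuous on $\Sigma$, uniformly on bounded time intervals. Transporting the local errors with this flow and summing them proves e). The proof of Theorem~\ref{thm:main} is complete.
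\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A third order scheme in closed form}
Let $\gamma=\frac16$ and $r=2\zeta-8\zeta^2+10\zeta^3-3\zeta^4$. Then
\[
R=-2\zeta+12\zeta^2-26\zeta^3+23\zeta^4-6\zeta^5=e^z+\cO(z^4),\qquad\psi=1+3\zeta-9\zeta^2+17\zeta^3-6\zeta^4 ,
\]
so \eqref{eq:W} takes five implicit Euler steps. Choose
\[
H=1+\zeta+2\zeta^2-7\zeta^3+20\zeta^4-15\zeta^5+4\zeta^6 .
\]
Since $\zeta^k=\int_0^\infty e^{\gamma\tau z}e^{-\tau}\tau^{k-1}/(k-1)!\,d\tau$, the function $H-1$ has the density $e^{-\tau}(1+\tau Q(\tau)/120)$ in the variable $\tau=t/\gamma$, where
\[
Q(\tau)=4\tau^4-75\tau^3+400\tau^2-420\tau+240=\bigl(2\tau^2-\tfrac{75}4\tau+11\bigr)^2+\tfrac{71}{16}\tau^2-\tfrac{15}2\tau+119>0 .
\]
Thus $H\in\cF_+$. We find $E=-\zeta^2w^2(1-\zeta)^2$ and $r=(1+10w^2+8w^3-3w^4)/16$. On the imaginary axis, with $a=\abs\zeta^2=1-s^2$, this gives $\abs r^2=1-s^4(1-2a+3a^2)$ and
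\[
1-\abs r^2-\abs E^2=s^4(1-2a+2a^2)\ge\tfrac12s^4 .
\]
The pair is therefore admissible of order three, and the resulting scheme satisfies a), b), c) and e) of Theorem~\ref{thm:main}.

\subsection{Advection and diffusion}
Consider a periodic grid with $N$ cells and the data $y_j^0=N^{-1}\phi(j/N)$, where $\phi>0$ is smooth and $1$-periodic.

For upwind advection, $(\bA\by)_j=N(y_{j-1}-y_j)$, the quantities $K$, $\norm{\by^0}_{\by^0}$ and $\norm{\bA^{p+1}\by^0}_{\by^0}$ are bounded independently of $N$. Theorem~\ref{thm:main}~c) gives order $p$ in time without a CFL condition.

For the heat equation, $(\bA\by)_j=N^2(y_{j-1}-2y_j+y_{j+1})$, condition \eqref{eq:sect} holds with $M=\sqrt2$ for all $N$. To see this, write $z=4N^2\sinh^2\mu$ with $\mu=a+\ii b$, $a>0$ and $\abs b<\pi/2$. The resolvent is the convolution with the periodization of $e^{-2\mu\abs j}/(2N^2\sinh2\mu)$, so $\abs z\,\norm{(z\bI-\bA)^{-1}}_1\le\abs{\tanh\mu}\coth a$. For $\re z>0$ we have $\abs{\sinh\mu}\le\sqrt2\sinh a\cos b$, while $\abs{\cosh\mu}\ge\cosh a\cos b$, which proves the bound. Theorem~\ref{thm:main}~d) gives order $p$ in time for all step sizes, with a constant that is independent of both $N$ and $\min\phi$.

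\section{Summary and Perspectives}
Within the class of MPRK schemes with nonnegative coefficients, arbitrary order is compatible with $L$-stability, conservation of all linear invariants and global stability on every positive and conservative linear system. The same schemes keep their order near the boundary of the positive orthant and satisfy error bounds that are independent of the stiffness.

These results concern the schemes constructed here and make no assertion about previously published ones. For nonlinear systems we have proved convergence, but no unconditional stability. For non-parabolic linear problems without a bound on the relative rates, such as advection into a vacuum, our stiffness-independent estimate covers only the local error. Finally, we have not tried to reduce the number of linear solves, which grows quickly with $p$, and we have not compared the schemes numerically with existing methods. For fixed $\gamma$, $c_0$ and $q$, condition \eqref{eq:adm} is convex in $(r,H)$, so economical pairs can be sought by convex optimization.

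\end{document}
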